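# Finding minors of small treewidth using chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadwiger's conjecture is now known to fail by a factor of $3/2$, and Steiner has conjectured that this is the worst case. We prove his bound asymptotically when $K_t$ is replaced by an arbitrary $t$-vertex graph $H$ of treewidth $o(t)$: every graph with chromatic number at least $(3/2+o(1))t$ contains $H$ as a minor. We also show that $3/2$ is best possible for this class, already when $H$ is a disjoint union of cliques.

## 1. Introduction

Graphs are finite and simple. A *minor* of a graph $G$ is a graph obtained from it by deleting vertices and edges and contracting edges. We write $h(G)$ for the largest order of a complete minor of $G$, and $\chi(G)$ for its chromatic number.

Hadwiger [6] conjectured that $\chi(G)\le h(G)$. This was recently disproved by OpenAI [18], and Ryan refined the construction to obtain graphs with $\chi(G)\geq(3/2-o(1))h(G)$; see [20]. In the other direction, Norin and Steiner [16] proved that $\chi(G)\le C_0h(G)$ for an absolute constant $C_0$, and Postle and Wood [20] obtained $C_0=30$. For the fractional chromatic number, Reed and Seymour [21] proved the bound $2h(G)$. Steiner [24] conjectured that $\chi(G)\le\lceil\frac32h(G)\rceil$, and this is now the natural replacement for Hadwiger's conjecture.

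One can also keep $t$ vertices in the minor and ask for fewer edges. Norin and Seymour [15] and Hendrey, Norin, Steiner and Turcotte [7] look for a $t$-vertex minor with as many edges as possible. Seymour [23] asks instead which fixed $t$-vertex graphs $H$ are minors of all graphs of chromatic number $t$. Positive answers are known for very unbalanced complete bipartite graphs [12] and for a large class of sparse bipartite graphs [17]. These graphs have no large cliques. Once $H$ contains a clique of linear size, no linear bound on the average degree forces it [11], so the method of [7] cannot apply.

We determine asymptotically how large a chromatic number forces all $t$-vertex graphs of sublinear treewidth. The answer is the constant conjectured by Steiner.

**Theorem 1.1.** *For every $\varepsilon>0$ there exists $\delta>0$ such that if $H$ is a graph with $t$ vertices and treewidth at most $\delta t$, then every graph $G$ with $\chi(G)\ge(\frac32+\varepsilon)t$ contains $H$ as a minor.*

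To our knowledge, the best previous constants for this class were those for $K_t$, namely $30$, and $2$ for fractional colouring. In Section 6 we show that Theorem 1.1 is tight.

**Theorem 1.2.** *For all $\varepsilon,\delta>0$ there exist arbitrarily large $t$, a graph $H$ with $t$ vertices and treewidth at most $\delta t$, and a graph $G$ with $\chi(G)\ge(\frac32-\varepsilon)t$ and no $H$ minor.*

Most of the work goes into the case where $H$ is a disjoint union of cliques.

**Theorem 1.3.** *For every $\varepsilon>0$ there exists $\delta>0$ such that if $b,t\in\mathbb N$, $b\le\delta t$, and $G$ has at most $t/b$ pairwise disjoint $K_b$ minors, then $\chi(G)\le(\frac32+\varepsilon)t$.*

We prove Theorem 1.3 for fractional colouring in Section 2, for graphs with at most $t^{1.01}$ vertices in Section 3, and in general in Section 4. In Section 5 we link the cliques and deduce Theorem 1.1.

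### 1.1. Notation

We write $\mathsf v(G)$, $\alpha(G)$ and $\omega(G)$ for the order, independence number and clique number of $G$. For $X\subseteq V(G)$, we abbreviate $\chi(G[X])$ to $\chi(X)$, and similarly for other parameters. The set $X$ is *connected* if it is non-empty and $G[X]$ is connected. Two disjoint sets are *adjacent* if an edge joins them, and $N(X)$ is the set of vertices outside $X$ with a neighbour in $X$.

A *$K_b$-model*, or *clique model of order $b$*, is a family of $b$ disjoint, pairwise adjacent connected sets, its *branch sets*. Let $\nu_b(G)$ be the maximum number of vertex-disjoint $K_b$-models in $G$.

A *separation* is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$, and it is *proper* if $A\setminus B$ and $B\setminus A$ are non-empty.

A *fractional clique* is a function $w:V(G)\to\mathbb Q_{\ge0}$ such that $w(I):=\sum_{v\in I}w(v)\le1$ for every independent set $I$. By duality, the fractional chromatic number $\chi_f(G)$ is the maximum of $w(V(G))$ over fractional cliques. Logarithms are natural.

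## 2. Fractional colouring

Two disjoint sets which each contain more than half of a maximum independent set's worth of independent vertices must be adjacent. Observations of this kind appear in work on the Duchet–Meyniel bound; see [1, 4]. We use this one to find clique models with few vertices. The first lemma supplies the branch sets.

**Lemma 2.1.** *If $G$ is connected and $2\le i\le\alpha(G)$, then $G$ has a connected set $B$ with $|B|\le3i-3$ and $\alpha(B)\ge i$.*

*Proof.* Let $I$ be a maximum independent set. Since $I$ is dominating and $G$ is connected, we can choose distinct $y_1,\dots,y_i\in I$ such that each $y_j$ with $j\ge2$ is joined to an earlier one by a path $P_j$ of length at most three. If two vertices of $I$ are at distance two, we start with these and take $P_2$ of length two. In that case the union of the paths is as required.

Otherwise the union has at most $3i-2$ vertices, and no vertex has two neighbours in $I$. The vertex $y_i$ lies only on $P_i$. Delete it, and use its neighbour on $P_i$ in its place in the independent set. ∎

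**Lemma 2.2.** *If $a,b\in\mathbb N$, $\alpha(G)\le a$ and $\mathsf v(G)\ge\frac72ab$, then $G$ has a $K_b$-model with at most $\frac32ab$ vertices.*

*Proof.* Duchet and Meyniel [3] showed that every connected graph $C$ has a connected dominating set of size at most $2\alpha(C)-1$. It follows by induction on $b$ that a non-null graph $F$ with $\mathsf v(F)\ge2b\alpha(F)$ has a $K_b$-model whose branch sets have size less than $2\alpha(F)$. Indeed, some component satisfies the same inequality, and we take a connected dominating set of it as the first branch set.

Now take a maximal family of disjoint connected sets $B$ with $|B|\le\frac32a$ and $\alpha(B)>\frac a2$. Any two of them are adjacent, so we may assume there are fewer than $b$. Deleting them leaves more than $2ab$ vertices, so some remaining component $F$ has $\mathsf v(F)\ge2b\alpha(F)$.

We have $\alpha(F)\le\frac a2$. Otherwise we could extend the family, by a single vertex if $a=1$, and by Lemma 2.1 with $i=\lfloor a/2\rfloor+1$ if $a\ge2$. Thus $F$ has a $K_b$-model with branch sets of size less than $a$. ∎

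Comparing this with a greedy colouring handles graphs of bounded independence number.

**Lemma 2.3.** *Every non-null graph $G$ satisfies $\chi(G)\le\frac32b\,\nu_b(G)+\frac72b(1+\log\alpha(G))$ for every $b\in\mathbb N$.*

*Proof.* By repeatedly removing maximum independent sets, partition $V(G)$ into non-empty independent sets $I_1,\dots,I_k$ with $a_j:=|I_j|=\alpha(I_1\cup\dots\cup I_j)$. Then $a_1\le\dots\le a_k$.

Let $X_0=\emptyset$. Obtain $X_j$ from $X_{j-1}\cup I_j$ by deleting $K_b$-models with at most $\frac32a_jb$ vertices until fewer than $\frac72a_jb$ vertices remain. This is possible by Lemma 2.2. If $r_j$ models are deleted, then
$$a_j\le|X_j|-|X_{j-1}|+\tfrac32a_jbr_j.$$
Divide by $a_j$ and sum. Since $\sum_jr_j\le\nu_b(G)$, we get
$$k-\tfrac32b\,\nu_b(G)\le\frac{|X_k|}{a_k}+\sum_{j<k}|X_j|\Big(\frac1{a_j}-\frac1{a_{j+1}}\Big)\le\tfrac72b\Big(1+\sum_{j<k}\Big(1-\frac{a_j}{a_{j+1}}\Big)\Big).$$
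The result follows from $1-x\le\log(1/x)$. ∎

For vertices of small weight we need the theorem behind the bound of Reed and Seymour.

**Theorem 2.4** ([21]). *For every graph $G$ and every $w:V(G)\to\mathbb Q_{\ge0}$, there is a partition of $V(G)$ into connected sets, each containing an independent set of at least half its weight, such that contracting the parts gives a chordal graph. In particular, $\chi_f(G)\le2h(G)$.*

**Lemma 2.5.** *For every graph $G$, every $b\in\mathbb N$ and every $\theta\in(0,1]$,*
$$\chi_f(G)\le(\tfrac32+\theta)\,b\,\nu_b(G)+b\big(8+4\log\tfrac1\theta\big).$$

*Proof.* Let $w$ be an optimal fractional clique. We partition $V(G)$ into sets $V_1,V_2,V_3$, and write $r_i=\nu_b(V_i)$.

Let $V_1$ consist of the vertices of weight more than $\theta$. Then $\alpha(V_1)\le1/\theta$, so Lemma 2.3 gives
$$w(V_1)\le\chi(V_1)\le\tfrac32br_1+\tfrac72b(1+\log\tfrac1\theta).$$

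In $G-V_1$, take a maximal family of disjoint connected sets, each of weight at most $\frac32+\theta$ and each containing an independent set of weight more than $\frac12$. Let $V_2$ be their union. Any two of these sets are adjacent, so there are fewer than $b(r_2+1)$ of them. Hence $w(V_2)\le(\frac32+\theta)br_2+\frac52b$.

Apply Theorem 2.4 to the remaining set $V_3$. We claim that every part $E$ has weight at most $\frac32$. Let $Y\subseteq E$ be independent with $w(E\setminus Y)\le w(Y)\le1$. If $w(E)>\frac32$, then by adding one vertex at a time we find a connected $B\subseteq E$ with $\frac32<w(B)\le\frac32+\theta$. But then $w(B\cap Y)>\frac12$, contrary to the maximality of the family.

Delete a maximal family of disjoint $b$-cliques from the chordal quotient. There are at most $r_3$ of them. What remains is chordal with no $b$-clique, and hence is $b$-colourable. The parts in one colour class are pairwise non-adjacent, so their total weight is at most $2$. Thus $w(V_3)\le\frac32br_3+2b$.

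Adding the three bounds proves the lemma, as $r_1+r_2+r_3\le\nu_b(G)$. ∎

## 3. Small graphs

We round Lemma 2.5 by removing random independent sets in stages. Staged sampling was used by Liu and Luo [13], OpenAI [19], and Postle and Wood [20]. Lemma 3.2 adapts the argument of [19, 20], and the allocation of overlaps in Lemma 3.3 is also taken from [20]. We give complete proofs, because our sampling procedure differs and we cannot afford to lose a constant factor.

We use two known results. Girão and Narayanan [5] proved that every graph of chromatic number at least $8m$ has an $m$-connected subgraph of chromatic number at least $m$. Thomas and Wollan [25] proved that in a $10\ell$-connected graph, any $\ell$ disjoint pairs of vertices can be joined by disjoint paths.

**Lemma 3.1.** *If $m\in\mathbb N$ and $\chi_f(G)\ge8m$, then there is $J\subseteq V(G)$ such that $\chi_f(J)\ge m$ and $G[J]$ has no proper separation of order less than $m$.*

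*Proof.* Replace every vertex by a clique of size $N$. Choose $N$ so that, for every $J\subseteq V(G)$, this blow-up of $G[J]$ has chromatic number $N\chi_f(J)$. Take an $Nm$-connected subgraph of chromatic number at least $Nm$, and let $J$ be its projection to $G$. A proper separation of $G[J]$ of order less than $m$ would give a proper separation of this subgraph of order less than $Nm$. ∎

Fix $t$. A random set $R\subseteq V(G)$ is a *$p$-sample* if it contains each vertex with probability $p$ and, for every $x:V(G)\to[0,1]$,
$$\mathbb P\big[x(R)>p\,x(V(G))+t^{3/4}\big]\le\exp(-t^{1/6}).\tag{1}$$
The next lemma controls the late stages, when few vertices are left.

**Lemma 3.2.** *Let $t$ be sufficiently large, and let $G$ have at most $t^{1.01}$ vertices and no $K_{2t}$ minor. If $R$ is a $p$-sample with $p\ge t^{-0.02}$, then $\mathbb E[\chi_f(R)]\le3000\,t\sqrt p$.*

*Proof.* We always have $\chi_f(R)\le4t$ by Theorem 2.4, so we may assume $p\le1/400$. Put
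$$g=\Big\lfloor\frac1{10\sqrt p}\Big\rfloor\ge2,\qquad q=\binom g2,\qquad a=\Big\lceil\frac{2t}g\Big\rceil,\qquad\kappa=100g^2a.$$
Then $t^{0.99}\le a\le41t\sqrt p$, $p\kappa\le a$, $pq\le1/200$, $qt^{3/4}\le a/100$ and $\kappa\ge400t$. It suffices to show that $\mathbb P[\chi_f(R)\ge64a]\le1/t$. Suppose not.

We first fix some sets which do not depend on $R$. Start with the set $V(G)$. Whenever a current set $Y$ has more than $\kappa$ vertices and $G[Y]$ is not $\kappa$-connected, replace $Y$ by the two sides of a proper separation of $G[Y]$ of order exactly $\kappa-1$. The quantity $|Y|-\kappa+1$ is split into two positive parts, so there are at most $\mathsf v(G)$ separators and at most $\mathsf v(G)$ final sets.

Let $Y$ be a final set, and let $D,D'\subseteq Y$ have size at most $t^{0.02}$. Let $L$ and $L'$ be the sets of vertices of $Y$ with a neighbour in $D$ and in $D'$, respectively. Fix a maximal matching $M$ between $L\setminus L'$ and $L'\setminus L$, and put $W(Y,D,D')=(L\cap L')\cup V(M)$.

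The *tests* are the separators, the final sets $Y$, the neighbourhoods of vertices in each $G[Y]$, and the sets $W(Y,D,D')$. There are at most $\exp(t^{0.03})$ tests.

Take $t^4$ independent copies $R_i$ of $R$, and call $i$ *bad* if $\chi_f(R_i)\ge64a$. For bad $i$, apply Lemma 3.1 with $m=8a$ to obtain $J_i\subseteq R_i$, and take a fractional clique $w_i$ on $J_i$ of total weight $8a$. Make these choices depend only on $R_i$. With positive probability there are at least $t^3/2$ bad indices, and every $R_j$ satisfies $x(R_j)\le p\,x(V(G))+t^{3/4}$ whenever $x$ is the indicator of a test or $x=w_i$ with $i\ne j$. This follows from (1) and a union bound. Fix such an outcome.

Every separator meets $R_i$ in fewer than $8a$ vertices, so $J_i$ lies within a final set. This set has more than $\kappa$ vertices, since otherwise it would meet $R_i$ in fewer than $8a\le|J_i|$ vertices. Hence there are a $\kappa$-connected final set $Y$ and $q$ bad indices $i$ with $J_i\subseteq Y$.

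Let $U$ be the union of these $q$ copies. Every test $T$ satisfies
$$|T\cap U|\le\frac{|T|}{200}+\frac a{100}.\tag{2}$$
Similarly, the part of $J_i$ outside the other $q-1$ copies has $w_i$-weight at least $4a$, and so contains a $K_{2a}$-model by Theorem 2.4. Thus we have $q$ disjoint $K_{2a}$-models in $Y\cap U$. Let $F=G[Y\setminus U]$. By (2), every vertex of $Y$ has at least $0.9\kappa$ neighbours in $F$.

We claim that $F$ is $\kappa/10$-connected. Suppose that $(A,B)$ is a proper separation of $F$ with $S=A\cap B$ of size less than $\kappa/10$. Every vertex of $Y$ has at least $0.8\kappa$ neighbours in $F-S$. A random choice therefore gives a set $D_0\subseteq V(F)\setminus S$ of size at most $t^{0.02}$ containing a neighbour of every vertex of $Y$.

Consider $L,L',M$ and $W=W(Y,D_0\cap A,D_0\cap B)$. We have $L\cup L'=Y$, $L\cap V(F)\subseteq A$ and $L'\cap V(F)\subseteq B$. So every vertex of $L\cap L'$ and every edge of $M$ meets $S\cup U$. Hence $|W|/2\le|S|+|W\cap U|$, and (2) gives $|W|<\kappa/4$.

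By maximality of $M$, there is no edge between $L\setminus W$ and $L'\setminus W$. A vertex of $A\setminus B$ has at least $0.8\kappa$ neighbours in $A\setminus B\subseteq L$, so $L\setminus W\ne\emptyset$. Similarly $L'\setminus W\ne\emptyset$. This contradicts the connectivity of $G[Y]$ and proves the claim.

Finally, index the $q$ models by the pairs $\{x,y\}\subseteq[g]$, and label the branch sets of each by the elements of $\{x,y\}\times[a]$. Any two labels occur together in some model. There are at most $g^2a$ branch sets in total. Give each of them two neighbours in $F$, all distinct. By the theorem of Thomas and Wollan, we can use these neighbours and disjoint paths in $F$ to chain together the branch sets of each label. This gives a clique model of order $ga\ge2t$, a contradiction. ∎

In the early stages we apply Lemma 2.5 to many independent copies of the uncoloured set at once.

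**Lemma 3.3.** *For every $\varepsilon>0$ there exists $\delta>0$ such that, for all sufficiently large $t$, if $b\le\delta t$, $b\,\nu_b(G)\le t$ and $\mathsf v(G)\le t^{1.01}$, then $\chi(G)\le(\frac32+\varepsilon)t$.*

*Proof.* Choose $\theta$ small in terms of $\varepsilon$, and $\delta$ small in terms of $\theta$. Note that $G$ has no $K_{2t}$ minor.

Let $R_0=V(G)$. Given $R_j$, put $\rho=\chi_f(R_j)+t^{0.92}$ and $\ell_j=\lceil\theta\rho\rceil\le5t$. Take an optimal fractional colouring of $G[R_j]$ covering each vertex exactly once. Cut each of its independent sets into as few sets of size at most $t^{0.1}$ as possible. The total weight is then at most $\rho$.

Since $1-e^{-\theta/\ell_j}\le1/\rho$, there is a random independent subset of $R_j$, of size at most $t^{0.1}$, containing each vertex with probability exactly $1-e^{-\theta/\ell_j}$. Delete $\ell_j$ independent copies of it to obtain $R_{j+1}$. Each vertex of $R_j$ survives with probability $e^{-\theta}$. Let $p_j=e^{-\theta j}$, and stop at the first index $k=O(\log t)$ with $p_k\le t^{-0.015}$.

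Let $x:V(G)\to[0,1]$. Given $R_j$, the bounded differences inequality [14] shows that $x(R_{j+1})>e^{-\theta}x(R_j)+t^{0.7}$ has probability at most $\exp(-0.4t^{0.2})$. Summing over the stages shows that each $R_j$ is a $p_j$-sample. Since $\chi(G)\le\sum_{j<k}\ell_j+|R_k|$, taking expectations gives
$$\chi(G)\le\theta\sum_{j<k}\mathbb E[\chi_f(R_j)]+o(t).\tag{3}$$

Suppose that $p=p_j\ge\theta^2$, and let $q=\lceil\theta^{-3}\rceil$, so that $(1-p)^q\le\theta$. Take $q$ independent copies of $R_j$, each with an optimal fractional clique. Give every vertex of their union to a uniformly random copy containing it, and call the resulting disjoint sets $A_1,\dots,A_q$.

Given the $i$th copy, each of its vertices lies in $A_i$ with probability
$$\mathbb E\Big[\frac1{1+\mathrm{Bin}(q-1,p)}\Big]=\frac{1-(1-p)^q}{qp}\ge\frac{1-\theta}{qp}.$$
Restricting the fractional cliques to the sets $A_i$ and applying Lemma 2.5 to each, we obtain
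$$\frac{1-\theta}p\,\mathbb E[\chi_f(R_j)]\le\mathbb E\Big[\sum_i\chi_f(A_i)\Big]\le(\tfrac32+\theta)t+qb\big(8+4\log\tfrac1\theta\big)\le(\tfrac32+2\theta)t.$$
As $\theta\sum_jp_j\le1+\theta$, these indices contribute at most $(\frac32+O(\theta))t$ to (3). By Lemma 3.2, the other indices contribute at most
$$3000\,t\,\theta\sum_{j:\,p_j<\theta^2}\sqrt{p_j}=O(\theta)t.$$
This proves the lemma. ∎

## 4. Large graphs

We now reduce Theorem 1.3 to Lemma 3.3. We first show that a graph with no $K_{s,u}$ minor has small treewidth after $3s$ independent sets are removed. We then show that a very unbalanced complete bipartite minor contains a clique minor which can be removed at little cost.

The first step grows connected sets into the uncoloured part of the graph, as in the chordal partitions of [8, 21]. The difference is that we maintain three families of sets, which may overlap one another. The next lemma shows that one can always make progress.

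**Lemma 4.1.** *Let $G$ be connected, and let $\mathcal N_1,\mathcal N_2,\mathcal N_3$ be families of non-empty subsets of $V(G)$. Then either*

1. *for some $i$, a vertex belongs to every member of $\mathcal N_i$, or*
2. *there are a connected set $T$, members $N_i\in\mathcal N_i$ meeting $T$ for $i=1,2,3$, and a proper colouring of $G[T]$ with colours $1,2,3$ in which no vertex of $N_i$ has colour $i$.*

*Proof.* Suppose the first outcome fails. Let $T_1$ be a minimal connected set meeting all members of all three families. It has at least two vertices. Let $y_1$ be a non-cut vertex of $G[T_1]$. By minimality and symmetry, some $N_1\in\mathcal N_1$ meets $T_1$ only in $y_1$.

Let $T_2\subseteq T_1$ be a minimal connected set containing $y_1$ and meeting all members of $\mathcal N_2\cup\mathcal N_3$. It has at least two vertices, and hence a non-cut vertex $y_2\ne y_1$. We may assume that some $N_2\in\mathcal N_2$ meets $T_2$ only in $y_2$.

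Choose $N_3\in\mathcal N_3$ with $y_1\notin N_3$. Let $T\subseteq T_2$ be a minimal connected set containing $y_1$ and $y_2$ and meeting $N_3$.

If $G[T]$ has no non-cut vertex besides $y_1$ and $y_2$, it is a path between them. Give $y_1$ colour $3$, and colour the rest alternately with $1$ and $2$ so that $y_2$ has colour $1$.

Otherwise let $y_3$ be another non-cut vertex. By minimality $N_3\cap T=\{y_3\}$, so there is no fourth. The vertices of any block lead to distinct non-cut vertices of $G[T]$. Hence $G[T]$ is a tree, or has a unique cycle, which is a triangle.

The only constraints are that $y_i$ avoids colour $i$, for $i=1,2,3$. So we can colour the triangle, if there is one. We then extend greedily away from it, or from any root in the tree case, since every vertex has at least two permitted colours. ∎

**Lemma 4.2.** *If $G$ has no $K_{s,u}$ minor, then $V(G)$ has a partition $(A,B)$ such that $\chi(A)\le3s$ and $G[B]$ has treewidth less than $3(s+u)$.*

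*Proof.* Let $C$ be a connected set. A *state* for $C$ consists of a partition of $N(C)$ into sets $P,W_1,W_2,W_3$, a map $\phi:P\to[3]\times[s]$, and the following data for each $i\in[3]$: a set $L_i\subseteq[s]$, and pairwise disjoint connected sets $X_{i,\ell}\subseteq V(G)\setminus C$ for $\ell\in L_i$, each adjacent to $C$. Sets with different $i$ may overlap. Call a vertex of $W_i$ *free* if it lies in no set $X_{i,\ell}$. We require that:

- (a) if $v\in P$ and $\phi(v)=(i,\ell)$, then $\ell\in L_i$ and $v\in X_{i,\ell}$;
- (b) each $X_{i,\ell}$ contains at most one vertex of $W_i$;
- (c) if $W_i$ has a free vertex, then $L_i=[s]$, and each free vertex of $W_i$ is adjacent to every $X_{i,\ell}$.

Since $G$ has no $K_{s,u}$ minor, $W_i$ has fewer than $u$ free vertices. Hence $|W_i|<s+u$. Write $W=W_1\cup W_2\cup W_3$.

We prove by induction on $|C|$ that, for any state, $C$ has a partition $(A,B)$ with two properties. First, $\phi$ extends to $A$ so that no edge with an end in $A$ is monochromatic. Second, $G[B\cup W]$ has a tree-decomposition with bags of size at most $3(s+u)$, one of which contains $W$. The lemma follows by taking the empty state for each component of $G$.

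Apply Lemma 4.1 to $G[C]$ and the families $\{N(X_{i,\ell})\cap C:\ell\in L_i\}$.

In the second outcome we obtain a set $T$ and indices $\ell_1,\ell_2,\ell_3$. Put $T$ in $A$, and give colour $(i,\ell_i)$ to its vertices of colour $i$. By (a), this creates no monochromatic edge. Add $T$ to each of the three sets $X_{i,\ell_i}$.

In the first outcome, some $v\in C$ is adjacent to all sets $X_{i,\ell}$ for some $i$. Let $T=\{v\}$. If there is $\ell\in[s]\setminus L_i$, put $v$ in $A$ with colour $(i,\ell)$, add $\ell$ to $L_i$, and set $X_{i,\ell}=\{v\}$. Otherwise put $v$ in $B$ and add it to $W_i$, where it is free.

Add the newly coloured vertices to $P$. In all cases (a)–(c) still hold, and $|W|\le3(s+u)$.

For each component $C'$ of $G[C\setminus T]$, we separately define a state as follows. Restrict $P$ and the $W_i$ to $N(C')$. Consider in turn each $X_{i,\ell}$ which is not adjacent to $C'$. Such a set contains no vertex of $N(C')$. If $W_i$ has a free vertex, add one such vertex to $X_{i,\ell}$. This set stays connected by (c), and is now adjacent to $C'$. If $W_i$ has no free vertex, remove $\ell$ from $L_i$. The result is a state for $C'$.

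Apply induction to these states. The colourings combine, since distinct components are non-adjacent. To combine the tree-decompositions, create a new bag $W$ and join it, for each $C'$, to a bag containing $W\cap N(C')$. ∎

The next lemma provides the second step.

**Lemma 4.3.** *Let $M\in\mathbb N$, let $s$ be sufficiently large in terms of $M$, and let $u\ge s^{1.005}$. If $G$ has a $K_{s,u}$ minor, then there are a set $Z$ of at most $8M^2s$ vertices and $M$ clique models in $G$, each of order at least $s/5000$, any two of which meet only in $Z$.*

*Proof.* By contracting, we may assume that $G$ has $u$ vertices, the *leaves*, and $s$ disjoint connected sets avoiding them, the *hubs*, with every leaf adjacent to every hub. The set $Z$ will lie in the hubs, so the conclusion lifts to the original graph. Let $N=8M^2$.

We cut each hub into *pieces*. Take a rooted spanning tree of the hub, and attach every leaf to it as a pendant vertex. While more than $u/N$ leaves remain, choose a lowest vertex $z$ with more than $u/N$ leaves below it. Choose children of $z$ whose subtrees contain between $u/N$ and $2u/N$ leaves in total. The vertex $z$ and the hub vertices in these subtrees form a piece, which *owns* these leaves. Put $z$ in $Z$ and delete the subtrees. What remains of the hub at the end is the last piece, and owns the remaining leaves.

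Thus $|Z|\le Ns$, and each hub has at most $N+1$ pieces. Pieces are connected and pairwise meet only in $Z$. Each owns at most $2u/N$ leaves and is adjacent to all of them.

Call a pair of pieces from different hubs *poor* if fewer than $s^{-0.004}u$ leaves are owned by both. Choose leaves $y_1,\dots,y_M$ independently and uniformly at random. A hub is *spoiled* if one of its pieces owns both $y_i$ and $y_j$ for some $i\ne j$. This has probability at most $M^2/N=1/8$. For a given $i$ and two given hubs, the pieces owning $y_i$ form a poor pair with probability at most $(N+1)^2s^{-0.004}$.

Let $\mathcal P_i$ be the set of pieces owning $y_i$ in unspoiled hubs. By Markov's inequality, we can choose the $y_i$ so that each $\mathcal P_i$ has at least $s/2$ members and at most $s^{1.997}$ poor pairs. The members of one $\mathcal P_i$ are disjoint, and no piece belongs to two of these families.

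Assign each leaf independently to a uniformly random member of $\bigcup_i\mathcal P_i$, and add it to that piece if they are adjacent. A non-poor pair in some $\mathcal P_i$ fails to become adjacent with probability at most $\exp(-s^{0.001}/M)$. So we can make all such pairs adjacent. We obtain $M$ minors, each with between $s/2$ and $s$ vertices and at most $s^{1.997}$ non-edges, and the sets used by different minors meet only in $Z$.

In each minor, delete the $o(s)$ vertices with more than $s^{0.999}$ non-neighbours. Split the rest at random into groups of size $2000$, discarding any remainder. A given group fails to be a clique with probability $O(s^{-0.001})$. Two given groups are non-adjacent with probability $O(s^{-2})$. For some outcome, discarding $o(s)$ groups therefore leaves a clique model, of order at least $(1/4000-o(1))s$. ∎

We can now complete the proof of the packing theorem.

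**Theorem 1.3.** *For every $\varepsilon>0$ there exists $\delta>0$ such that if $b,t\in\mathbb N$, $b\le\delta t$, and $G$ has at most $t/b$ pairwise disjoint $K_b$ minors, then $\chi(G)\le(\frac32+\varepsilon)t$.*

*Proof.* Assume $\varepsilon\le1$, and choose $\delta$ small in terms of $\varepsilon$. It suffices to treat $t\ge t_0(\delta)$ and $\delta t/2\le b\le\delta t$. Indeed, a smaller $b$ has a multiple $b'$ in this range, with $b'\nu_{b'}(G)\le b\,\nu_b(G)$, and replacing $\delta$ by $\min(\delta,1/t_0)$ in the statement forces $t\ge t_0$.

Put $s=\lceil\varepsilon t/10\rceil$, $u=\lceil t^{1.005}\rceil$ and $M=\lfloor t/b\rfloor+1\le3/\delta$. Then $\nu_b(G)<M$. By [16], every graph with no $K_b$ minor is $C_0b$-colourable.

Start with $X=\emptyset$. As long as the remaining graph has a $K_{s,u}$ minor, apply Lemma 4.3 to it. The $M$ models are disjoint outside $Z$, so the vertex set $Y$ of one of them satisfies $\nu_b(Y\setminus Z)=0$. Add $Y\cap Z$ to $X$, colour $Y\setminus Z$ with at most $C_0b$ new colours, and delete $Y$.

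Each deleted model has order at least $\varepsilon t/50000\ge b$, and so contains at least $\varepsilon t/(10^5b)$ disjoint $K_b$-models. Hence there are at most $10^5/\varepsilon$ rounds.

Apply Lemma 4.2 to what remains, obtaining $(A,B)$. In a graph of treewidth less than $w$, a family of connected subgraphs with no $M$ disjoint members can be hit by at most $Mw$ vertices [22]. So some set of at most $3M(s+u)$ vertices meets all $K_b$-models in $G[B]$. Add this set to $X$, colour the rest of $B$ with at most $C_0b$ new colours, and colour $A$ with $3s$ new colours.

For large $t$ we have $|X|\le t^{1.01}$. By Lemma 3.3 applied with $\varepsilon/2$,
$$\chi(G)\le(\tfrac32+\tfrac\varepsilon2)t+3s+(10^5/\varepsilon+1)C_0b\le(\tfrac32+\varepsilon)t.\qquad∎$$

## 5. Linking the cliques

Following [7], let $S_{s,r,b}$ be the graph obtained from $r$ disjoint copies of $K_b$ by adding $s$ vertices adjacent to all other vertices. In [7] these graphs give upper bounds. Here they are the minors we look for. The arguments in this section are variants of standard ones for rooted clique minors and for the connectivity of contraction-critical graphs; compare [9].

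A clique model *lies on side $A$* of a separation $(A,B)$ if one of its branch sets is contained in $A\setminus B$. In that case, so is every branch set avoiding $A\cap B$. If the order of the model exceeds that of the separation, the model lies on exactly one side. A separation *separates* two models if they lie on different sides.

**Lemma 5.1.** *Let $\mathcal X_1,\dots,\mathcal X_r$ be disjoint $K_b$-models in $G$, where $b>2p$. Suppose that no separation of order less than $p$ separates $\mathcal X_1$ from another $\mathcal X_i$. Then, by contracting edges inside branch sets, we can obtain a graph with cliques $Q_1,\dots,Q_r$ such that*

1. *each $Q_j$ consists of at least $b-2p(r-1)$ branch sets of $\mathcal X_j$, each contracted to a vertex, and*
2. *any sets $Z\subseteq Q_1$ and $Z'\subseteq Q_2\cup\dots\cup Q_r$ of size $p$ are joined by $p$ disjoint paths.*

*Proof.* Contract edges inside branch sets for as long as the hypothesis is preserved, and work in the resulting graph. Let $Q_j$ consist of the one-vertex branch sets of $\mathcal X_j$. A separation of order less than $p$ with $Z$ in one side and $Z'$ in the other would separate $\mathcal X_1$ from some $\mathcal X_i$. So the second assertion follows from Menger's theorem.

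For $i\ge2$, let $\mathcal S_i$ be the set of separations $(A,B)$ of order $p$ with $\mathcal X_1$ on side $A$ and $\mathcal X_i$ on side $B$. Contracting any further edge inside a branch set violates the hypothesis. Hence every branch set with more than one vertex meets $A\cap B$ for some $i$ and some $(A,B)\in\mathcal S_i$. It remains to show that, for fixed $i$ and $j$, this happens for at most $2p$ branch sets of $\mathcal X_j$.

Let $\mathcal S$ consist of the members of $\mathcal S_i$ with $\mathcal X_j$ on side $B$, and let $(A,B),(A',B')\in\mathcal S$. The orders of $(A\cup A',B\cap B')$ and $(A\cap A',B\cup B')$ sum to $2p$. Since $b>2p$, each model has a branch set avoiding both $A\cap B$ and $A'\cap B'$. So both new separations have $\mathcal X_1$ on the first side, and $\mathcal X_i$ and $\mathcal X_j$ on the second. Both therefore have order $p$ and belong to $\mathcal S$.

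Thus, if $\mathcal S$ is non-empty, it has a member $(A^*,B^*)$ with $A\subseteq A^*$ for all $(A,B)\in\mathcal S$. A branch set of $\mathcal X_j$ which meets $A^*$ must meet $A^*\cap B^*$, so there are at most $p$ such branch sets. The members of $\mathcal S_i$ with $\mathcal X_j$ on side $A$ are handled symmetrically. ∎

A graph is *contraction-critical* if all its proper minors have smaller chromatic number.

**Lemma 5.2.** *In a contraction-critical graph $G$, no separation of order at most $b/4$ separates two disjoint $K_b$-models.*

*Proof.* Suppose otherwise, and let $(A,B)$ separate the two models with minimum order $p\le b/4$. Put $S=A\cap B$, and apply Lemma 5.1 with $r=2$. Each of $Q_1$ and $Q_2$ has at least $b-3p\ge p$ vertices coming from branch sets which avoid $S$.

Take $p$ disjoint paths between such vertices and undo the contractions. This gives disjoint connected sets $P_1,\dots,P_p$ in $G$. Each contains a branch set of one model inside $A\setminus B$, and a branch set of the other inside $B\setminus A$. Each $P_\ell$ therefore has exactly one vertex in $S$, and the sets $P_\ell\cap B$ are connected and pairwise adjacent.

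Hence the graph obtained from $G[A]$ by making $S$ a clique is a proper minor of $G$. The same holds for $G[B]$. Colour both graphs with $\chi(G)-1$ colours, and permute the colours to agree on $S$. This colours $G$, a contradiction. ∎

**Lemma 5.3.** *Let $r\ge2$, $s\ge1$ and $b\ge4r^2s$. A contraction-critical graph with $r$ disjoint $K_b$-models has an $S_{s,r,b-2r^2s}$ minor.*

*Proof.* By Lemma 5.2, we can apply Lemma 5.1 with $p=(r-1)s$. Take $p$ disjoint induced paths starting in $Q_1$, with $s$ of them ending in each of $Q_2,\dots,Q_r$. Split them into $s$ groups, each containing one path to each of these cliques.

Since $Q_1$ is a clique, the unions of the groups are connected and pairwise adjacent. Each union meets every $Q_j$, and so is adjacent to all vertices of $Q_j$ outside the paths. An induced path meets a clique in at most two vertices, so at least $b-2pr\ge b-2r^2s$ vertices of each $Q_j$ lie outside the paths. ∎

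The main theorem now follows.

**Theorem 1.1.** *For every $\varepsilon>0$ there exists $\delta>0$ such that if $H$ is a graph with $t$ vertices and treewidth at most $\delta t$, then every graph $G$ with $\chi(G)\ge(\frac32+\varepsilon)t$ contains $H$ as a minor.*

*Proof.* Assume $\varepsilon\le1$, and let $\eta=\varepsilon/100$. Let $\delta_0\le\eta$ satisfy Theorem 1.3 for $\eta$, and choose $\delta$ small in terms of $\eta$ and $\delta_0$. The result is trivial if $H$ has no edges. Otherwise $H$ has treewidth at least one, so $t\ge1/\delta$ is large. By passing to a minor, we may assume that $G$ is contraction-critical.

Put $b=\lfloor\delta_0t\rfloor$, $t'=\lceil(1+8\eta)t\rceil$ and $r=\lceil t'/b\rceil\le4/\delta_0$. Since $\chi(G)>(\frac32+\eta)t'$, Theorem 1.3 gives $r$ disjoint $K_b$-models in $G$.

Let $c=\lfloor\eta b\rfloor$, and root an optimal tree-decomposition of $H$. Repeatedly choose a lowest node such that more than $c$ remaining vertices appear at or below it, delete its bag, and set the rest of these vertices aside. This produces a set $S$ of size at most $s:=\lceil2\delta t^2/c\rceil$ such that every component of $H-S$ has at most $c$ vertices.

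As $\delta$ is small, $2r^2s\le\eta b$. By Lemma 5.3, $G$ has an $S_{s,r,b'}$ minor with $b'\ge(1-\eta)b$. Embed $S$ in the $s$ universal vertices, and place the components of $H-S$ greedily in the $r$ cliques. If some component did not fit, every clique would already hold more than $(1-2\eta)b$ vertices. This is impossible, because $r(1-2\eta)b\ge(1-2\eta)(1+8\eta)t\ge t$. ∎

## 6. Tightness

We use two facts about graphs $G$ with $\alpha(G)=2$, both as stated in [20, Section 1.1]. Ryan's refinement of [18] gives, for every $\eta>0$, such graphs with $h(G)$ arbitrarily large and $\chi(G)\ge(\frac32-\eta)h(G)$. Böhme, Kostochka and Thomason [2] proved that $3h(G)\ge4\chi(G)-\mathsf v(G)$. Together these show that, for every $\eta>0$, there are arbitrarily large graphs with
$$\alpha(G)=2\qquad\text{and}\qquad3h(G)-\mathsf v(G)\le4\eta\,\mathsf v(G).\tag{4}$$

In these graphs, clique models have few small branch sets. The counting argument for this is standard; see [10].

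**Lemma 6.1.** *Let $\alpha(G)\le2$, and put $g=3h(G)-\mathsf v(G)$. Every clique model in $G$ has at most $3g$ branch sets of size at most two.*

*Proof.* Write $n=\mathsf v(G)$ and $\omega=\omega(G)$. Every induced three-vertex path is dominating. A subgraph of $G$ with no such path consists of two non-adjacent cliques, possibly empty.

Let $Q$ be a maximum clique. Take a maximal family of $m$ disjoint induced three-vertex paths in $G-Q$, leaving cliques $A$ and $B$. Each vertex of $Q$ is complete to $A$ or to $B$, so $|Q\cup A\cup B|\le2\omega$. Thus $n\le3m+2\omega$ and $h(G)\ge m+\omega$, which gives $\omega\le g$.

Now suppose that a clique model has $c$ branch sets of size at most two. Take a maximal family of $m'$ disjoint induced three-vertex paths avoiding these $c$ sets. Then $n\le2c+3m'+2\omega$ and $h(G)\ge c+m'$. Hence $c\le g+2\omega\le3g$. ∎

**Theorem 1.2.** *For all $\varepsilon,\delta>0$ there exist arbitrarily large $t$, a graph $H$ with $t$ vertices and treewidth at most $\delta t$, and a graph $G$ with $\chi(G)\ge(\frac32-\varepsilon)t$ and no $H$ minor.*

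*Proof.* Let $r=\lceil1/\delta\rceil$. Take a large $n$-vertex graph $G$ satisfying (4), with $\eta$ small in terms of $\varepsilon$ and $r$, and let $g=3h(G)-n$. Let $b$ be the least integer greater than $n/(3r)+2g$, and let $H$ be the disjoint union of $r$ copies of $K_b$. Then $H$ has $t=rb$ vertices and treewidth less than $\delta t$.

By Lemma 6.1, every $K_b$-model in $G$ has at least $3b-6g>n/r$ vertices. So $G$ has no $H$ minor. Finally, $t\le n/3+8r\eta n+r\le(1+\frac\varepsilon2)\frac n3$, and therefore $\chi(G)\ge n/2\ge(\frac32-\varepsilon)t$. ∎

## 7. Concluding remarks

Our argument does not prove Steiner's conjecture for $K_t$ itself, and it does not improve the edge density obtained in [7]. The branch sets in Section 2 are cheap because they need not be dominating. In exchange, they do not help to enlarge a clique model found later, and this is why we obtain many cliques instead of one.

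Two extensions of Theorem 1.1 seem natural. The first is to make $\delta$ independent of $\varepsilon$. The second is to treat bounded-degree expanders $H$, which are sparse but have linear treewidth. It would also be interesting to determine the optimal constant, between $1$ and $3/2$, for an individual graph of sublinear treewidth.
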